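\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\cc{c_{\mathrm{crit}}}

\begin{document}
\title{Connectivity and the shape of small components\\ in $k$-nearest neighbour graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_{n,k}$ be the $k$-nearest neighbour graph of a Poisson process of
density 1 in a square of area $n$. Its connectivity threshold is known to
lie between $0.3043\log n$ and $0.4125\log n$. We lower the upper bound to
$\frac13\log n$. We also lower the bound beyond which there are no small
components near the boundary, from $0.272\log n$ to $0.26\log n$.

Finally, we show that around the threshold every small component is convex
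and has fewer than $2k$ vertices. The first of these properties answers a
question of Walters.
\end{abstract}

\subsection{Introduction}
Take a Poisson process of density 1 in a square $S_n$ of area $n$, and put
an undirected edge between each point and each of the $k$ points closest to
it. We write $G=G_{n,k}$ for the resulting graph, and say that an event
holds \emph{with high probability} (whp) if its probability tends to 1 as
$n\to\infty$.

That $G$ becomes connected when $k$ has order $\log n$ was shown by Xue and
Kumar~\cite{XK}. Balister, Bollob\'as, Sarkar and Walters~\cite{BBSW} placed
the threshold between $0.3043\log n$ and $0.5139\log n$, and later
proved~\cite{BBSW2} that it is $(\cc+o(1))\log n$ for some constant $\cc$.
In this range $G$ has one giant component, and any others are
\emph{small}: their Euclidean diameter is $O(\sqrt{\log n})$.

Walters~\cite{W} proved that $\cc\le0.4125$, and that for $k>0.272\log n$
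there is whp no small component near the boundary of $S_n$. As far as we
know, neither bound has been improved since. Falgas-Ravry and
Walters~\cite{FW} suggest that the lower bound $0.3043\ldots$ may be the
true value of $\cc$. Our main result removes almost three quarters of the
gap between the two bounds on $\cc$.

\begin{theorem}\label{t:centre}
If $k>\frac13\log n$ then whp $G_{n,k}$ is connected. Thus
$0.3043\le\cc\le1/3$.
\end{theorem}

\begin{remark}
We have not been able to determine $\cc$. The last section indicates where
our argument loses.
\end{remark}

The same method applies at the boundary.

\begin{theorem}\label{t:boundary}
There is an $\eps>0$ such that, if $k>0.26\log n$, then with probability
$1-O(n^{-\eps})$ the giant component of $G_{n,k}$ contains every vertex
within distance $\log n$ of the boundary of $S_n$.
\end{theorem}

Our third result describes the small components. Note that its range of $k$
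begins below the connectivity threshold.

\begin{theorem}\label{t:shape}
Fix $K>0$ and let $k\ge0.304\log n$. Then whp every small component of
$G_{n,k}$ has fewer than $2k$ vertices, contains every vertex in its convex
hull, and is at distance more than $K\sqrt{\log n}$ from all other small
components.
\end{theorem}

Walters~\cite{W} asked, for $k\ge0.3\log n$, whether small components are
isolated, how many vertices they have, and whether they are convex.
Theorem~\ref{t:shape} answers the first and third questions in our slightly
shorter range, and replaces the known $O(k)$ bound for the second by $2k$.
Isolation was proved by Falgas-Ravry~\cite{F}, and independently by
Balister, under the assumption that $G$ is connected with probability at
least $n^{-\gamma}$, for a small constant $\gamma$.

To motivate the proofs, recall the obstruction that gives the lower bound
in~\cite{BBSW}. A dense disc of about $k$ points is surrounded by an empty
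annulus. Outside the annulus the density is raised all the way round, so
that no point there sends an edge inwards. The upper bound in~\cite{W}
detects this raised density at one vertex, the one closest to the
component, and combines that with the isoperimetric inequality. We keep
these two ideas, but use a continuum of outside vertices: the first one on
each ray normal to the convex hull of the component.

The neighbour discs of these vertices overlap and have different radii. The
key step is to weight them so that the overlaps can be controlled and each
ray can be treated separately. The problem then reduces to inequalities in
one variable. This argument needs the component to be convex, so we prove
Theorem~\ref{t:shape} first, by a cruder version of it.

\subsection{Notation and Preliminaries}
We write $D(x,r)$ for the closed disc of radius $r$ about $x$, $|X|$ for the
area of $X$, and $X_{(r)}=\{z:d(z,X)<r\}$. Put $x_+=\max\{x,0\}$. The
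following facts come from~\cite{BBSW}; they are stated in this form
in~\cite[Lemmas 3--5]{W}.

\begin{lemma}\label{l:known}
There is a constant $c_1$ with the following properties. Call a component
\emph{small} if its diameter is less than $c_1\sqrt{\log n}$. If
$k>0.25\log n$ then, with probability $1-O(n^{-1})$, at most one component
is not small. If also $k<\log n$, then with probability $1-O(n^{-1})$ any
two vertices within distance $c_1^{-1}\sqrt{\log n}$ are adjacent, and the
probability that a small component has a vertex within $\log n$ of two
sides of $S_n$ is $O(n^{o(1)}3^{-k})$.
\end{lemma}

We may assume throughout that $k<\log n$. For Theorems~\ref{t:centre}
and~\ref{t:boundary} this is by monotonicity, and for Theorem~\ref{t:shape}
it is because $G$ is otherwise whp connected. From now on we
\emph{measure lengths in units of $\sqrt k$}, and give each vertex mass
$1/k$.

\bigskip\noindent{\it Configurations.}
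Let $\Pi$ be the plane or a closed half-plane, and put $\omega=\pi$ or
$\omega=\pi/2$ respectively. The Brunn--Minkowski inequality (after a
reflection, in the second case) gives, for $X\subset\Pi$,
\begin{equation}\label{e:bm}
|X_{(r)}\cap\Pi|^{1/2}\ge|X|^{1/2}+r\sqrt\omega .
\end{equation}

Let $W\subset\Pi$ be a closed square, the \emph{window}. A
\emph{configuration} consists of disjoint compact sets $F\ne\emptyset$ and
$O$ in $W$, and a finite measure $\mu$ on $F\cup O$. Writing $H$ for the
convex hull of $F$, we require that $H_{(5)}\cap\Pi\subset W$ and that
\begin{enumerate}
\item[(C1)] $\mu(F\cap D(x,d(x,O)))\ge1$ for every $x\in F$;
\item[(C2)] $\mu(O\cap D(y,d(y,F)))\ge1$ for every $y\in O$ with $d(y,F)<2$.
\end{enumerate}
A union $F$ of components of $G$, lying well inside a window, gives a
configuration in which $O$ consists of the other vertices in $W$.

A configuration is \emph{heavy} if $\mu(F)\ge2$. It is \emph{tame} if
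$d(y,H)\ge\frac12d(y,F)$ for all $y\in O$, and (C2) still holds when the
disc is intersected with the half-plane $\{z:(z-x)\cdot(y-x)\ge0\}$, where
$x$ is the point of $H$ nearest to $y$. In particular, $O\cap H=\emptyset$
in a tame configuration.

\begin{lemma}\label{l:tame}
Let $F$ be a small component with fewer than $2k$ vertices, whose convex
hull $H$ contains no vertex of another small component. Then $H$ contains
no vertex outside $F$, and $F$ gives a tame configuration.
\end{lemma}
\begin{proof}
Let $m\in\partial H$, so that $m$ lies on a segment $x_1x_2$ with
$x_1,x_2\in F$. The $k$-nearest neighbour discs of $x_1$ and $x_2$ each
contain $k+1$ vertices of $F$, so they share one, $w$ say. If $y$ is a
vertex outside $F$ then both $x_i$ are closer to $w$ than to $y$, and hence
so is $m$. Thus $d(m,F)<|m-y|$.

Suppose that $y\notin F$, that $z$ is one of the $k$ nearest neighbours of
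$y$, and that the segment $yz$ meets $\partial H$ at $m$. Then
\[
d(y,F)\le|y-m|+d(m,F)<|y-m|+|m-z|=|y-z|,
\]
so $y$ has a neighbour in $F$, which is absurd. Hence no edge outside $F$
meets $\partial H$. A component that is not small cannot lie inside $H$,
and the first assertion follows.

Now let $x$ be the point of $H$ nearest to a vertex $y\notin F$. Then
$d(y,F)\le|y-x|+d(x,F)<2|y-x|$. The supporting line at $x$ perpendicular to
$y-x$ meets $D(y,d(y,F))$ only inside $\partial H$. So no edge from $y$ to
one of its $k$ nearest neighbours crosses this line.
\end{proof}

\noindent{\it Costs.}
Let $\Psi(f)=f\log f-f+1$. If $\mu$ has a density $f$, the \emph{cost} of
the configuration is $I=\int_W\Psi(f)$; otherwise $I=\infty$. This is the
continuous form of the exponent in Lemma~1 of~\cite{BBSW}.

\begin{lemma}\label{l:ldp}
Fix $W$ and $c>0$. Suppose that every heavy configuration has cost at least
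$I_0$. Then the probability that the vertices in $W$ form a heavy
configuration with $d(F,O)\ge c$ is at most $e^{-(I_0-o(1))k}$. The same
holds with `tame' in place of `heavy'.
\end{lemma}
\begin{proof}
The random measure $\mu$ satisfies
$\mathbb E\exp(k\int\phi\,d\mu)=\exp(k\int_W(e^\phi-1))$ for continuous
$\phi$. The Legendre transform of $\int_W(e^\phi-1)$ is $I$, and the total
mass is exponentially tight. So the probability that $\mu$ lies in a weakly
closed set is at most $\exp(-(\inf I-o(1))k)$, the infimum being over that
set~\cite[Theorem 4.5.3 and Lemma 1.2.18]{DZ}.

The set of measures in question is closed. Indeed, given a convergent
sequence of them, pass to a subsequence along which $F$ and $O$ converge in
the Hausdorff metric. The limits are at distance at least $c$, and lower
bounds on the masses of closed sets pass to the limit.
\end{proof}

We use windows of a fixed large size, which either lie inside $S_n$ (with
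$\Pi=\R^2$) or have one side on $\partial S_n$ (with $\Pi$ a half-plane).
There is a family of $O(n)$ windows that captures every set of bounded
diameter away from the corners. Of these, $O(\sqrt n\log n)$ suffice for
the sets that come within (unscaled) distance $\log n$ of $\partial S_n$.
By Lemma~\ref{l:known} we may assume that $d(F,O)\ge c$. By
Lemma~\ref{l:tame}, every small component gives a tame configuration, or
else gives a heavy one, alone or together with a second component. So our
task is to bound costs from below, and we may assume that $\mu$ has a
density.

Points outside $F\cup O$ cost $\Psi(0)=1$ per unit area; we call them
\emph{empty}. Elsewhere we use the inequality
\begin{equation}\label{e:tilt}
\Psi(f)\ge f\phi-(e^\phi-1).
\end{equation}
For example, a set of area at most $b$ and mass at least 1 costs at least
\[
g(b)=\max_{\beta\ge0}\bigl(\beta-(e^\beta-1)b\bigr)=
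\begin{cases}b-1-\log b&b\le1,\\0&b\ge1.\end{cases}
\]

Write $A=|F|$ and $t_0=d(F,O)$. We may assume that $t_0<2$, as otherwise
\eqref{e:bm} gives $I\ge2\pi$. As in~\cite{W}, take $x_0\in F$ and
$y_0\in O$ at distance $t_0$. By (C1) and (C2), the lunes
$D(x_0,t_0)\setminus D(y_0,t_0)$ and $D(y_0,t_0)\setminus D(x_0,t_0)$
contain mass at least 1 from $F$ and from $O$ respectively. Each has area
\[
\ell=\bigl(\tfrac\pi3+\tfrac{\sqrt3}2\bigr)t_0^2=1.9132\ldots t_0^2 .
\]

\bigskip\noindent{\it Rays.}
A \emph{ray} is a pair $\sigma=(x,e)$, where $x\in\partial H$ and $e$ is an
outer unit normal at $x$. We identify it with the half-line
$\{x+\eta e:\eta\ge0\}$, and call $\eta$ the \emph{height}. The rays form a
cycle carrying two measures: the length $dp$ travelled by $x$, and the
angle $d\theta$ turned by $e$. They sweep out the exterior of $H$ with area
element $(dp+\eta\,d\theta)\,d\eta$. Extreme points of $H$ lie in $F$, so
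$x\in F$ for $d\theta$-almost every ray.

Fix $z\notin H$, and let $\sigma_0$ be the ray through $z$. For a ray
$(x,e)$ let $e^\perp$ be the forward tangent, and put
\[
\eta=(z-x)\cdot e=r\cos\psi,\qquad u=(x-z)\cdot e^\perp=r\sin\psi,\qquad r=|z-x|.
\]
The rays with $\eta>0$ form an arc containing $\sigma_0$. On this arc
$d\eta=-u\,d\theta$ and $du=dp+\eta\,d\theta$, whence
\begin{equation}\label{e:flow}
dr=\sin\psi\,dp,\qquad d\psi=d\theta+\frac{\cos\psi}{r}\,dp .
\end{equation}
Put $\gamma_R(r)=\arccos(r/2R)$. Then $z\in D(x+Re,R)$ if and only if
$|\psi|\le\gamma_R(r)$.

\subsection{Proof of Theorem~\ref{t:shape}}
The following lemma deals with heavy configurations. It also deals with
those in which $O$ comes very close to $F$, which we shall need later.

\begin{lemma}\label{l:crude}
Let $\Pi=\R^2$. A heavy configuration has $I>3.29$, and a configuration
with $t_0\le0.28$ has $I>3.07$.
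\end{lemma}
\begin{proof}
{\it Step 1: Defining the regions.}
Let $\rho\ge t_0$ be the least value of $d(v,O)$ over $v\in F\cap\partial H$.
We may assume that $\rho<2$, since otherwise the empty area is at least
$4\pi$. For almost every $\theta$ there is a unique ray $(v_\theta,e_\theta)$
in direction $\theta$, and $v_\theta\in F$. Let $t_\theta\ge\rho$ be the
height of its first point of $O$, truncated at 5.

Take $N=2$, or $N=5/2$ if $\rho\ge0.35$; either is allowed in that case.
Put
\[
\beta=\log(1+1/N),\qquad \pi\tau^2=N\beta+1.228\rho^2 .
\]
One checks that $\gamma_\tau(\rho)\le\pi/N$ whenever $\rho\le\tau$. Call
$\theta$ \emph{active} if $t_\theta\le\tau$, and in that case put
$B_\theta=O\cap D(v_\theta+t_\theta e_\theta,t_\theta)$. By (C2),
$\mu(B_\theta)\ge1$.

\bigskip\noindent{\it Step 2: Bounding the areas and the overlaps.}
The set $F_{(t_0)}\setminus F$ is empty, and so is the part of each ray
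$(v_\theta,e_\theta)$ between heights $t_0$ and $t_\theta$. By \eqref{e:bm},
the empty area is at least
\[
2t_0\sqrt{\pi A}+\int_0^{2\pi}\tfrac12t_\theta^2\,d\theta .
\]
Since $O$ avoids the interior of $D(v_\theta,\rho)$, we have
$|B_\theta|\le\pi t_\theta^2-1.228\rho^2$.

Let $m(z)$ be the measure of the set of active $\theta$ with $z\in B_\theta$.
For each such $\theta$ we have $|\psi|\le\gamma_\tau(\rho)$, and
$d\theta\le d\psi$ by \eqref{e:flow}. Hence $m(z)\le2\pi/N$.

\bigskip\noindent{\it Step 3: Bounding the cost.}
Put $\phi_1=N\beta m/2\pi$. Then $\phi_1\le\beta$, so
$e^{\phi_1}-1\le m/2\pi$ by convexity. Let $\phi_2$ be a constant
$\beta'\ge0$ on the lune about $y_0$, and zero elsewhere. We have
\[
e^{\phi_1+\phi_2}-1\le m/2\pi+(1+1/N)(e^{\phi_2}-1).
\]
Apply \eqref{e:tilt} on $O$ with $\phi=\phi_1+\phi_2$ and the best $\beta'$.
The lune contributes $g((1+1/N)\ell)$. Counting its empty area too, an
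active direction contributes at least
\[
\frac{t_\theta^2}2+\frac{N\beta}{2\pi}-\frac{\pi t_\theta^2-1.228\rho^2}{2\pi}=\frac{\tau^2}2,
\]
and an inactive one contributes $t_\theta^2/2\ge\tau^2/2$. Therefore
\begin{equation}\label{e:crude}
I\ge\int_F\Psi(f)+g\bigl((1+1/N)\ell\bigr)+2.5628\sqrt{\ell A}+N\beta+1.228\rho^2 .
\end{equation}

Now $F$ has mass at least 1 in a lune of area $\ell$, and, by (C1), in a
half-disc of radius $\rho$. So $\int_F\Psi(f)\ge g(b)$, where
$b=\min\{A,\ell,\pi\rho^2/2\}$. If the configuration is heavy, put instead
$b=\min\{A/2,\ell,\pi\rho^2/2\}$ and $c=A-b\ge b$. Some subset of $F$ of
area $b$ has mass at least 1. Take $e^\phi=\max\{1,1/b\}$ on this subset and
$e^\phi=\max\{1,1/c\}$ on the rest of $F$. Then \eqref{e:tilt} gives
$\int_F\Psi(f)\ge g(b)+g(c)$. In both cases $1.228\rho^2\ge0.7817b$.

Thus, for a heavy configuration,
\[
I\ge g\bigl((1+1/N)\ell\bigr)+g(b)+g(c)+2.5628\sqrt{\ell(b+c)}+0.7817b+N\beta,
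\]
and for any configuration the analogous bound holds with the terms in $c$
deleted. These expressions are convex in $(\log\ell,\log b,\log c)$, so
their minima are found from the first-order conditions:
\[
\begin{array}{l|c|l|l|c}
\text{case}&N&\text{constraints}&\text{minimiser }(\ell,b,c)&\text{minimum}\\\hline
\text{heavy, }\rho\ge0.35&5/2&b\le\ell&(0.330,\,0.330,\,0.562)&3.30\ldots\\
\text{heavy, }\rho<0.35&2&\ell\le0.2344,\ b\le0.1925&(0.2344,\,0.1925,\,0.587)&3.41\ldots\\
t_0\le0.28&2&b\le\ell\le0.15&(0.15,\,0.15,\,-)&3.07\ldots
\end{array}
\]
This proves the lemma.
\end{proof}

By Theorem~1 of~\cite{W}, for $k>0.272\log n$ there is whp no small
component within (unscaled) distance $\log n$ of $\partial S_n$. So only
windows with $\Pi=\R^2$ matter. A small component with at least $2k$
vertices gives a heavy configuration. So does a pair of small components
within $K\sqrt{\log n}$ of each other, since each has more than $k$
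vertices; here we may assume that $K\ge c_1$. By Lemmas~\ref{l:ldp}
and~\ref{l:crude} these events have probability $O(ne^{-3.29k})+o(1)$. This
tends to zero because $3.29\cdot0.304>1$. Convexity now follows from
Lemma~\ref{l:tame}.\qed

\subsection{Proof of Theorem~\ref{t:centre}}
We now use all the rays, so we need a better bound on the overlaps. For
$0<d\le2R$ put
\[
n_R(d)=2R\max\{\gamma_R(d),1.123\}.
\]
The constant is chosen so that $2\gamma\cos\gamma<1.123$ on $[0,\pi/2]$.

\begin{lemma}\label{l:overlap}
Let $z\notin H$ and $R>0$. Let $\Sigma$ be the set of rays with $\eta>0$
that contain a point $y$ with $|y-z|\le d(y,F)\le R$. If
$\Sigma\ne\emptyset$ then, with $n_R=n_R(d(z,F))$,
\[
\int_\Sigma\Bigl(\frac{d\theta}{2\gamma_R(r)}+\frac{dp}{n_R}\Bigr)\le1,
\qquad\text{and hence}\qquad\int_\Sigma(dp+R\,d\theta)\le n_R .
\]
\end{lemma}
\begin{proof}
The second inequality follows from the first, since $r\ge d(z,F)$ for
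$d\theta$-almost every ray. By symmetry, it is enough to show that the first
integrand has integral at most $1/2$ from $\sigma_0$ to any
$\sigma^*=(x^*,e^*)\in\Sigma$ with $\psi\ge0$. If the corresponding arc of
$\partial H$ misses $F$ then it is straight, and the integral is
$u/n_R\le R/n_R<1/2$. Otherwise let $v_0$ and $v$ be the first and last
points of $F$ on this arc.

Write $\gamma=\gamma_R(r)$ and $\Phi=\psi/2\gamma$. We claim that if a ray
$\sigma$, based at or after $v_0$, satisfies $\psi\le\gamma$, then the
integral up to $\sigma$ is at most $\Phi(\sigma)$. By \eqref{e:flow}, all
earlier rays also satisfy $\psi\le\gamma$. The straight piece up to $v_0$
contributes $r\sin\psi/n_R\le2R\psi\cos\gamma/n_R\le\Phi$, evaluated at its
end. After that $r\ge d(z,F)$, and \eqref{e:flow} gives
\[
d\Phi=\frac{d\theta}{2\gamma}+\frac1{4R\gamma}
\Bigl(\frac{\cos\psi}{\cos\gamma}+\frac{\psi\sin\psi}{\gamma\sin\gamma}\Bigr)dp .
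\]
The derivative of the bracket in $\psi$ is $\sin\psi$ times a decreasing
function. So on $[0,\gamma]$ the bracket is least at an endpoint, and is at
least $\min\{1/\cos\gamma,2\}$. The coefficient of $dp$ is therefore at
least $1/n_R$, which proves the claim.

Now let $u,\eta,r,\psi,\gamma$ refer to the ray $(v,e^*)$, and let $y$ be
the point witnessing $\sigma^*\in\Sigma$. In coordinates centred at $v$ we
have $z=(-u,\eta)$ and $y=(\xi,h)$, where $\xi=|x^*-v|$ and $0\le h\le R$.
From $|y-z|\le|y-v|$ we get $r^2\le2\eta h\le2\eta R$, that is,
$\psi\le\gamma$. If $\eta\ge R$, then raising $y$ to height $R$ does not
take it further from $z$. In that case the claim applies to $\sigma^*$
itself, and we are done.

Suppose then that $\eta<R$, which forces $\gamma>\pi/4$. By the claim, it
suffices to prove that
\begin{equation}\label{e:last}
\xi/n_R\le(\gamma-\psi)/2\gamma .
\end{equation}
The point $y$ lies in $D(z,R)$ and is at least as close to $z$ as to $v$.
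Over this region, the first coordinate is greatest at the rightmost point
of the disc if that point belongs to the region, which happens exactly when
$\psi\le\pi/2-\gamma$. Otherwise it is greatest at a corner, giving
$\xi\le R\sin(\gamma-\psi)$, and \eqref{e:last} follows from
$n_R\ge2R\gamma$. In the former case $\xi\le R(1-2\cos\gamma\sin\psi)$. This
bound is convex in $\psi$, and it implies \eqref{e:last} at $\psi=0$ and at
$\psi=\pi/2-\gamma$, where it equals $R\sin(\gamma-\psi)$. So it implies
\eqref{e:last} in between.
\end{proof}

The next lemma is the main estimate. We state it for both choices of $\Pi$,
so that it can be reused at the boundary.

\begin{lemma}\label{l:main}
Consider a tame configuration with $A=\omega a^2$. Suppose either that
$t_0\ge0.28$ and $\kappa=1.65$, or that $t_0\ge0.44$ and $\kappa=1.5$. Then
there is a $q\ge0$ such that $\omega^{-1}\int_{W\setminus F}\Psi(f)$ is at
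least each of
\begin{gather}
1.23a+0.418+q\bigl(0.57-(\kappa-1)(2a+q)\bigr),\label{e:one}\\
0.57a+0.418+q(2a+q+0.57).\label{e:two}
\end{gather}
\end{lemma}
\begin{proof}
In the first step we choose the function $\phi$ for \eqref{e:tilt} and share
the cost among the rays. In the second we bound the share of one ray, and
in the third we add the shares up. Put $s=0.33/\kappa$, so that $s$ is $0.2$
or $0.22$.

\bigskip\noindent{\it Step 1: Defining the regions and their weights.}
Call a ray \emph{free} if it leaves $\Pi$ or reaches height 5 before meeting
$O$, and let $h$ be the height at which this happens. For any other ray
$\sigma$, let $y$ be its first point of $O$, let $h$ be the height of $y$,
and put
\[
t=d(y,F),\qquad\delta=t-h,\qquad B_\sigma=O\cap D(y,t)\cap\{\eta>0\}.
\]
Tameness gives $0\le\delta\le t/2$, and $\mu(B_\sigma)\ge1$ if $t<2$. For
$d\theta$-almost every such ray, $\delta=0$.

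We use four layers of weights, with the following parameters.
\[
\begin{array}{c|cccc}
j&0&1&2&3\\\hline
R_j&0.65&0.52&0.44&0.36\\
s_j&0.60&0.52&0.38&0.28\\
\nu_j&0.37&0.17&0.14&0.32\\
w_j&0.491&0.329&0.343&1.034
\end{array}
\]
The one exception is that rays with $0.6<t\le0.65$ have $\nu_0=0.225$ and
$w_0=0.267$. For $z\in O$ define
\[
\phi_j(z)=\int_{\{\sigma:\ t\le R_j,\ z\in B_\sigma\}}\nu_j\,(dp+R_j\,d\theta),
\qquad\phi=\phi_0+\phi_1+\phi_2+\phi_3 .
\]
Thus a ray with a small disc takes part in more layers. We have
\begin{equation}\label{e:gain}
\int_O f\phi\ge\sum_j\int_{t\le R_j}\nu_j\,(dp+R_j\,d\theta).
\end{equation}

To bound $\int_O(e^\phi-1)$, write $d=d(z,F)\ge0.28$ and
\begin{equation}\label{e:tele}
e^\phi-1=\sum_j e^{\phi_0+\dots+\phi_{j-1}}(e^{\phi_j}-1).
\end{equation}
Lemma~\ref{l:overlap} gives $\phi_j(z)\le\nu_jn_{R_j}(d)$ (with
$\nu_0=0.37$), and this bound is non-increasing in $d$. Evaluating it, we
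find that
\begin{equation}\label{e:sup}
\begin{aligned}
e^{\phi_0}&\le1.747\quad(d\ge0.52),&
e^{\phi_0+\phi_1}&\le2.204\quad(d\ge0.44),\\
e^{\phi_0+\phi_1}&\le2.281\quad(d\ge0.38),&
e^{\phi_0+\phi_1+\phi_2}&\le2.814\quad(d\ge0.28).
\end{aligned}
\end{equation}
Hence the terms of \eqref{e:tele} with $s_j>d$ have sum at most
\[
P(d)=\sum_{i:\,r_i>d}\Delta_i,\qquad
\begin{array}{c|cccc}
r_i&0.60&0.52&0.44&0.38\\\hline
\Delta_i&0.747&0.457&0.077&0.533
\end{array}
\]
We charge this amount to the ray through $z$. Since $F$ lies behind the
supporting line of that ray, its point at height $\eta\ge h$ has
\begin{equation}\label{e:above}
d\ge\sqrt{\eta^2+t^2-h^2}.
\end{equation}

The terms with $s_j\le d$ are charged to the rays whose sets $B_\sigma$
contain $z$. The circle $\partial D(y,t)$ passes through a point of $F$, so
the part of $B_\sigma$ on which $d\ge r$ has area at most
\[
L_t(r)=t^2(\sin2\gamma-2\gamma\cos2\gamma),\qquad\gamma=\gamma_t(r).
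\]
This is the area of the part of a disc of radius $t$ at distance at least
$r$ from a given boundary point; it is zero for $r\ge2t$.

Let $j\ge1$ and $d\ge s_j$, and put $n_j=n_{R_j}(s_j)$. By convexity,
$e^{\phi_j}-1\le(\phi_j/\nu_j)(e^{\nu_jn_j}-1)/n_j$. The number $w_j$ is
$(e^{\nu_jn_j}-1)/n_j$ times the relevant bound in \eqref{e:sup}, rounded
up. So, after subtracting these charges from \eqref{e:gain}, a ray in layer
$j$ retains at least $G_j(t)(dp+R_j\,d\theta)$, where
\[
G_j(t)=\nu_j-w_jL_t(s_j).
\]

In layer 0 we use the first inequality of Lemma~\ref{l:overlap}. When
$d\ge0.6$ it allows the weight $1/1.4599$ on $dp$. On $d\theta$ it allows the
weight $1/2.1822$, or $1/1.7163$ if $r\ge0.85$. Jensen's inequality says that
\[
e^{\int\nu}-1\le\int\lambda\,(e^{\nu/\lambda}-1)\qquad
\text{whenever }\lambda>0\text{ and }\int\lambda\le1 .
\]
Applying it with these weights, a ray in layer 0 retains at least
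$G_0(t)\,dp+G^*(t)\,d\theta$, where $G_0$ is given by the formula above and
\[
G^*(t)=\begin{cases}
0.14625-0.1723L_t(0.6)+0.006L_t(0.85)&0.6<t\le0.65,\\
0.2405-0.3163L_t(0.6)+0.0185L_t(0.85)&0.44<t\le0.6,\\
0.2405-0.3163L_t(0.6)&t\le0.44.
\end{cases}
\]

Finally, $H\setminus F$ is empty, and so is each ray below height $h$.
Combining all this with \eqref{e:tilt} gives
\begin{equation}\label{e:share}
\int_{W\setminus F}\Psi(f)\ge|H\setminus F|+\int U\,dp+\int V\,d\theta ,
\end{equation}
where $U=h$ and $V=h^2/2$ for free rays, and otherwise
\begin{align*}
U&=h-\sum_{r_i>t}\Delta_i\Bigl(\sqrt{r_i^2-t^2+h^2}-h\Bigr)+\sum_{R_j\ge t}G_j(t),\\
V&=\frac{t^2}2-\sum_{r_i>t}\Delta_i\frac{r_i^2-t^2}2+G^*(t)+\sum_{j\ge1,\ R_j\ge t}R_jG_j(t).
\end{align*}
Here $G^*(t)=0$ for $t>0.65$.

\bigskip\noindent{\it Step 2: Bounding the share of one ray.}
We show that a ray that is not free has
\begin{equation}\label{e:ray}
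V\ge0.209\qquad\text{and}\qquad U\ge0.615-\kappa\min\{\delta,s\}.
\end{equation}
For $t>0.65$ this is immediate from $h=t-\delta\ge t/2$, so let $t\le0.65$.
Write $U_0(t)$ for the value of $U$ when $h=t$.

The second derivative of $L_t(r)$ with respect to $t^2$ is
$2\cos^3\gamma/(t^2\sin\gamma)$, so $L_t(r)$ is convex in $t^2$ and in $t$.
For $t\ge0.44$, this derivative at $r=0.85$ is at most 11 times its value at
$r=0.6$. Thus $G^*$ is concave in $t^2$ on each of its three ranges. It
follows that, on each interval in the second table below, $U_0$ is concave
in $t$ and $V$ is concave in $t^2$. We therefore need only their limits at
the ends of these intervals. The required areas $L_t(r)$ are as follows.
\[
\begin{array}{c|ccccccc}
r\,\backslash\,t&0.65&0.60&0.52&0.44&0.36&0.32&0.28\\\hline
0.85&0.5232&0.3580&0.1431&0.0090&&&\\
0.60&0.8751&0.6888&0.4277&0.2154&0.0604&0.0117&0\\
0.52&&&0.5173&0.2942&0.1209&0.0562&0.0108\\
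0.38&&&&0.4238&0.2327&0.1543&0.0884\\
0.28&&&&&0.3046&0.2219&0.1500
\end{array}
\]
They give the following values, rounded down.
\[
\begin{array}{c|cc|cc}
\text{interval}&U_0\text{ (left)}&U_0\text{ (right)}&V\text{ (left)}&V\text{ (right)}\\\hline
(0.60,0.65]&0.641&0.641&0.2097&0.2098\\
(0.52,0.60]&0.620&0.631&0.2096&0.2092\\
(0.44,0.52]&0.621&0.620&0.227&0.2095\\
(0.36,0.44]&0.6215&0.6159&0.255&0.225\\
(0.32,0.36]&0.671&0.626&0.288&0.257\\
{[0.28,0.32]}&0.676&0.671&0.302&0.288
\end{array}
\]
This proves the bound on $V$, and the bound on $U$ when $h=t$.

For fixed $t$, the function $U$ is concave in $h\in[t/2,t]$, while the bound
claimed for it is convex. So it remains to check $h=t/2$. For $r>t$ we have
\[
\sqrt{r^2-\tfrac34t^2}-\tfrac t2\le(r-t)+\min\{0.155r,\ r-t\}.
\]
Hence $U\ge U_0(t)-t/2-E(t)$ at $h=t/2$, where
\[
E(t)=\sum_i\Delta_i\min\{0.155r_i,(r_i-t)_+\}.
\]
On $[0.4,0.65]$ the piecewise linear function $t/2+E(t)$ is greatest at
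$t=0.507$, where it is less than $0.33=\kappa s$. This settles the case
$t\ge2s$, and so the whole case $\kappa=1.5$.

If $\kappa=1.65$ and $t<0.4$, we need $U_0(t)\ge0.615+E(t)-0.325t$. The
right-hand side is at most
\[
0.727+0.533\min\{0.06,(0.38-t)_+\}-0.325t .
\]
At $t=0.28$, $0.32$, $0.36$ and $0.38$ this is at most $0.668$, $0.655$,
$0.621$ and $0.604$ respectively. It is linear between these points and
decreasing afterwards. The table and the concavity of $U_0$ now complete the
proof of \eqref{e:ray}.

\bigskip\noindent{\it Step 3: Bounding the cost.}
By \eqref{e:bm}, $|F_{(s)}\cap\Pi|\ge\omega(a+s)^2$. So we may define
$q\ge0$ by $|H_{(s)}\cap\Pi|=\omega(a+s+q)^2$. A second application of
\eqref{e:bm} gives
\begin{equation}\label{e:grow}
|H_{(r)}\cap\Pi|\ge\omega(a+q+r)^2\qquad(r\ge s).
\end{equation}

Let $\zeta\in[0,\infty]$ be the length of the part of a ray that lies in
$\Pi$. The rays with $\zeta=\infty$ have $d\theta$-measure at least
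$2\omega$. Every ray has $V\ge\frac12\min\{0.418,\zeta^2\}$. Thus, for
$r\le0.615$,
\begin{equation}\label{e:sum}
|H\setminus F|+\int\min\{r,\zeta\}\,dp+\int V\,d\theta
\ge|H_{(r)}\cap\Pi|-A+\omega(0.418-r^2).
\end{equation}
Every ray also has $U\ge\min\{0.285,\zeta\}$. Taking $r=0.285$ in
\eqref{e:grow} and \eqref{e:sum}, and using \eqref{e:share}, we obtain
\eqref{e:two}.

For \eqref{e:one} we take $r=0.615$. A ray that is free, or has $\zeta<s$,
satisfies $U\ge\min\{r,\zeta\}$. Any other ray falls short of this by at
most $\kappa\min\{\delta,s\}$. On such a ray, the points with heights
between $(s-\delta)_+$ and $s$ lie in $H_{(s)}\cap\Pi$ but not in $F_{(s)}$.
Indeed, a point at height $\eta\le h$ is at distance at least
$t-(h-\eta)=\delta+\eta$ from $F$, and a point at height $\eta>h$ is at
distance at least $t>s$ by \eqref{e:above}. Therefore the total shortfall is
at most
\[
\kappa\bigl(|H_{(s)}\cap\Pi|-|F_{(s)}\cap\Pi|\bigr)\le\kappa\omega q(2a+2s+q).
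\]
Subtracting this from \eqref{e:sum}, and using \eqref{e:grow}, gives
\eqref{e:one}.
\end{proof}

Now let $\Pi=\R^2$ and consider a tame configuration. If $t_0\le0.28$ then
$I>3.07$ by Lemma~\ref{l:crude}. Otherwise apply Lemma~\ref{l:main} with
$\kappa=1.65$, using \eqref{e:one} if $q\le0.17$ and \eqref{e:two} if
$q\ge0.17$. Since $F$ costs at least $g(A)$, we obtain
\[
I\ge g(\pi a^2)+\pi\min\{1.23a+0.418,\ 1.009a+0.4961,\ 0.91a+0.5438\}.
\]
The function $g(\pi a^2)+2\pi\lambda a$ is least at
$a=\frac12(\sqrt{\lambda^2+4/\pi}-\lambda)$. The three resulting minima are
$3.0027\ldots$, $3.005\ldots$ and $3.038\ldots$. Together with
Lemma~\ref{l:crude}, this shows that
\begin{equation}\label{e:plane}
I>3.002\quad\text{for every heavy or tame configuration in the plane.}
\end{equation}

As before, whp there is no small component near $\partial S_n$. By
Lemmas~\ref{l:known}--\ref{l:ldp} and \eqref{e:plane}, the probability that
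there is one elsewhere is $O(ne^{-3.002k})+o(1)$. This tends to zero when
$k>\frac13\log n$, so whp $G$ is connected.\qed

\subsection{Proof of Theorem~\ref{t:boundary}}
The only new work is a bound on costs in the half-plane.

\begin{lemma}\label{l:half}
If $\Pi$ is a half-plane, then every heavy or tame configuration has
$I>1.93$.
\end{lemma}
\begin{proof}
We begin with the hexagon argument of~\cite{BBSW}, in the form used at the
boundary in~\cite{W}. Take the four supporting lines of $F$ whose outer
normals make angles $0^\circ$, $60^\circ$, $120^\circ$ and $180^\circ$ with
$\partial\Pi$, none of them pointing towards it. Together with $\partial\Pi$
they bound a region $Q\supset F$. Choose $x_i\in F$ on the $i$th line, and
put $D_i=D(x_i,d(x_i,O))$. We may assume that each $D_i$ has radius less
than 2, since otherwise an empty quarter-disc gives $I\ge\pi$.

Let $b=\min_i|D_i\cap Q|$. By (C1), $F$ costs at least $g(b)$. The
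reflections of $Q$ in the four lines lie in $\Pi$, and their interiors are
disjoint from each other and from $Q$. The reflection of $D_i\cap Q$ in the
$i$th line lies in $D_i$, so its interior is empty of $F\cup O$. Including
the lune about $y_0$, we obtain
\[
I\ge g(b)+4b+g(\ell).
\]
We always have $g(b)+4b\ge\log5$. So $I>1.97$ if $t_0\le0.44$, and $I>1.94$
if $b\ge0.41$. Assume from now on that $t_0\ge0.44$ and $b\le0.41$.

If the configuration is heavy, then $F$ costs at least $2g(A/2)$, and
\eqref{e:bm} gives
\[
I\ge\bigl(2g(A/2)+0.44\sqrt{2\pi A}\bigr)+\bigl(\pi t_0^2/2+g(\ell)\bigr)
\ge1.41+0.59=2 .
\]

If it is tame, apply Lemma~\ref{l:main} with $\kappa=1.5$, using
\eqref{e:one} if $q\le0.19$ and \eqref{e:two} if $q\ge0.19$. With
$A=\pi a^2/2$, this gives
\[
I\ge g(\min\{A,0.41\})+\frac\pi2\min\{1.23a+0.418,\ 1.04a+0.5082,\ 0.95a+0.5624\}.
\]
The right-hand side decreases until $A=0.41$ and then increases. Its least
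value is $1.934\ldots$.
\end{proof}

By Lemmas~\ref{l:known}--\ref{l:ldp}, Lemma~\ref{l:half} and
\eqref{e:plane}, the probability that a small component has a vertex within
$\log n$ of $\partial S_n$ is
\[
O\bigl(\sqrt n\,(\log n)\,e^{-1.925k}\bigr)+O(n^{o(1)}3^{-k})+O(n^{-1}).
\]
Since $1.925\cdot0.26>1/2$, this is $O(n^{-\eps})$ for some $\eps>0$. With
probability $1-O(n^{-1})$ the only component that is not small is the giant
one, and the theorem follows.\qed

\subsection*{Open Questions}
The obstruction in~\cite{BBSW} has cost about $3.286$, whereas our lower
bound for the cost is $3.002$.

\begin{question}
Does a circularly symmetric configuration have least cost, so that
$\cc=0.3043\ldots$?
\end{question}

\noindent
Tuning the weights in Lemma~\ref{l:main} will not settle this. The area
$L_t(r)$ takes account of only one point of $F$, which is wasteful when $F$
is a disc. In addition, the overlaps are bounded using the largest radius
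allowed in a layer rather than the typical one. An exact argument would have
to avoid both losses.

\begin{question}
Near the threshold, does every small component have $(1+o(1))k$ vertices?
\end{question}

\noindent
This is what the symmetric obstruction predicts, as observed in~\cite{BBSW}
and~\cite{W}. Theorem~\ref{t:shape} gives the upper bound $2k$.

\begin{question}
For which constant $c$ do the small components near the boundary disappear
at $k=(c+o(1))\log n$?
\end{question}

\noindent
Lemma~\ref{l:main} makes no use of (C1) beyond the total mass of $F$, and we
expect that $0.26$ can be lowered further.

\end{document}
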